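\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsfonts,mathrsfs}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\B}{\mathrm{B}}
\newcommand{\sA}{\mathscr{A}}
\newcommand{\ve}{\varepsilon}
\newcommand{\w}{\omega}
\newcommand{\vt}{\vartheta}
\newcommand{\intr}{\operatorname{int}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\pf}{\noindent{\bf Proof.} }
\newcommand{\eop}{$\Box$\vskip8pt}

\begin{document}

\begin{center}
{\Large\bf Wall's Finiteness Obstruction and\\
Finite-Dimensional Realization of Global\\[1ex]
Attractors for Smooth Dynamical Systems}\footnote{2020 {\em Mathematics Subject Classification.} 37L30, 37B25, 54C56, 57Q12.
{\em Key words and phrases.} Global attractor, finite-dimensional reduction, Lyapunov function, differential inclusion, shape, finiteness obstruction.}
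\vskip10pt
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
\begin{minipage}{12cm}
{\bf Abstract.} We first show that a finite-dimensional compact metric space is an attractor of a smooth, globally Lipschitz differential equation in Hilbert space if and only if it has the shape of a CW complex, finite or not. We then construct such an equation whose global attractor lies in a finite-dimensional subspace and yet is not, with its dynamics, an attractor of any finite-dimensional flow or upper semicontinuous convex-valued differential inclusion. This gives a negative answer to a question of Pinto de Moura, Robinson and S\'anchez-Gabites.

\vskip12pt
\centerline{\bf Contents}
\begin{enumerate}
\item[1.] Introduction
\item[2.] Preliminaries
\item[3.] Periodic Compression of Neighborhoods
\item[4.] A Smooth Clock in Hilbert Space
\item[5.] Realization and Nonrealization of Attractors
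\end{enumerate}
\end{minipage}
\end{center}

\newpage

\section{Introduction}

Many dissipative evolution equations
\begin{equation}\label{e:1.1}
u'=F(u),\qquad u\in H,
\end{equation}
in a Hilbert space $H$ have a global attractor of finite dimension. This is commonly taken to mean that their longtime behavior is that of a system with finitely many degrees of freedom. The precise question is the following.

\vskip5pt
\noindent{\bf Realization problem.} {\em Suppose that $(\ref{e:1.1})$ has a finite-dimensional global attractor $A$ on which the dynamics is injective. Is there a differential equation in some $\R^m$ whose global attractor is a copy of $A$ carrying the same dynamics?}
\vskip5pt

Inertial manifolds \cite{FST} give a positive answer when they exist. In their absence, Eden, Foias, Nicolaenko and Temam \cite[Chapter 10]{EFNT} obtained a finite-dimensional system with a discontinuous right-hand side and without uniqueness, and Robinson \cite{Rob} obtained approximate models in discrete time.

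The closest result to ours is due to Pinto de Moura, Robinson and S\'anchez-Gabites \cite{PRS}. They assume that $A-A$ has finite Assouad dimension and that $F$ is Lipschitz on $A$. They reproduce the dynamics on a copy of $A$ by an ODE with unique solutions whose global attractor lies within any prescribed distance $\ve$ of that copy, and they ask in \cite[Section 3]{PRS} whether the copy itself can be the global attractor. Robinson and S\'anchez-Gabites \cite{RS} proved an $\ve$-theorem for homeomorphisms and recorded the problem for semiflows as entirely open; see also the last section of \cite{SG}. The counterexamples of Eden, Kalantarov and Zelik \cite{EKZ} concern the regularity of projections of $A$, and do not exclude a model related to $A$ by a mere homeomorphism.

Our starting point is the work of Li \cite{Li} on differential inclusions
\begin{equation}\label{e:1.2}
x'(t)\in E(x(t)),\qquad x(t)\in\R^m,
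\end{equation}
where $E$ is upper semicontinuous with nonempty compact convex values. Building on \cite{CLS,TP}, Li shows that every attractor in a Morse filtration has a smooth Lyapunov function, however rough the dynamics is, and uses these functions to identify the homotopy type of attractor neighborhoods. He extracts homology groups and Morse inequalities from them. We extract a different consequence. The sublevel sets are compact manifolds, so Wall's finiteness obstruction \cite{Wall} must vanish for {\em every attractor contained in} an attractor of (\ref{e:1.2}). For flows this is the theorem of G\"unther and Segal \cite{GS}. It restricts the dynamics on a global attractor even though the global attractor itself has trivial shape.

The main work is to show that this restriction disappears in Hilbert space. We prove the following, with $F$ of class $C^\infty$ and all its derivatives of positive order bounded on $H$.

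\vskip5pt
(1) A nonempty finite-dimensional compact metric space is homeomorphic to an attractor of such an equation if and only if it has the shape of a CW complex (Theorem \ref{t:5.1}).

\vskip3pt
(2) There is such an equation whose global attractor $A$ lies in a finite-dimensional subspace, while the flow on $A$ is not conjugate to the dynamics on an attractor of any system (\ref{e:1.2}), nor orbit equivalent to the flow on an attractor in any finite-dimensional manifold (Theorem \ref{t:5.2}).
\vskip5pt

\noindent The example in (2) satisfies all the hypotheses of \cite{PRS}. So the realization problem has a negative answer, and $\ve$ cannot be taken to be zero in their theorem. The necessity in (1) is known \cite{KR}. To the best of our knowledge the sufficiency in (1) and the statement (2) are new.

The construction has three steps. We first push neighborhoods of a compact set $Y\subset\R^n$ toward $Y$ by a {\em time-periodic} field. Wall's obstruction does not prevent this, just as it vanishes after multiplication by a circle \cite{Mather}. To make the system autonomous we need a clock. An autonomous system on a finite-dimensional ball cannot serve, since it has an equilibrium. We build a clock on a Hilbert ball that runs correctly outside a bounded number of time intervals. Finally we shrink and slow down the clock near $Y$, so that it leaves no trace in the attractor.

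Several classical ideas enter. The compact set used in (2) is that of Edwards and Geoghegan \cite{EG}. The compression of neighborhoods follows the theory of open regular neighborhoods \cite{SGH}, and is carried out here with Klee's shear \cite{Klee}. Removing an equilibrium from a Hilbert ball by sending it along a bounded curve of infinite length is the device behind the Lipschitz retraction of a ball onto its sphere \cite{BS}.

Our solution operators are diffeomorphisms, so they are not compact. We make no claim about equations with compact solution operators, such as the Navier--Stokes equations in a bounded domain, or about the conjecture of \cite{RS} for homeomorphisms.

\section{Preliminaries}

Throughout, $H$ is a separable infinite-dimensional real Hilbert space, and $\B(K,\ve)$ is the open $\ve$-neighborhood of a set $K$. A vector field on a Hilbert space is called {\em regular} if it is $C^\infty$ and each of its derivatives of positive order is bounded. A regular field is globally Lipschitz and generates a flow.

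\subsection{Some facts on shape}

We use two standard facts from \cite[Chapter I]{MS}. Suppose that a compact metric space $Y$ is the inverse limit of a sequence of compact polyhedra, or that it has a decreasing sequence of open sets as a neighborhood basis in a Banach space. Then $Y$ has the shape of a CW complex $P$ if and only if that sequence is isomorphic to $P$ in the pro-homotopy category. Also, two CW complexes of the same shape are homotopy equivalent.

\begin{proposition}\label{p:2.1} $\cite{EG}$ There is a nonempty compact set $Y\subset\R^k$, for some $k$, that has the shape of a CW complex but not of a finite one.
\end{proposition}

\pf By Wall \cite{Wall} there are a connected CW complex $P$ not homotopy equivalent to a finite complex, a compact polyhedron $K$, and maps $f:P\to K$, $g:K\to P$ with $gf\simeq 1_P$. Put $e=fg$. Since $ef\simeq f$ and $e^2\simeq e$, the maps $f$ and $g$ give an isomorphism between $P$ and the sequence $K\stackrel{e}{\leftarrow}K\stackrel{e}{\leftarrow}\cdots$. Its inverse limit $Y$ is compact and has dimension at most $\dim K$, so it embeds in some $\R^k$. \eop

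\subsection{Attractors of semiflows}

Let $S(t)$ be a jointly continuous semiflow on a Banach space. A nonempty compact invariant set $K$ {\em attracts} a set $U$ if, for every $\ve>0$, we have $S(t)U\subset\B(K,\ve)$ for all large $t$. It is an {\em attractor} if it attracts one of its neighborhoods, and the {\em global attractor} if it attracts all bounded sets.

\begin{proposition}\label{p:2.2} $($cf. $\cite{KR})$ An attractor $K$ is Lyapunov stable and has the shape of a CW complex.
\end{proposition}

\pf For small $\ve$ let $U_\ve$ be the set of points whose forward orbits lie in $\B(K,\ve)$. Since $K$ attracts $\B(K,\ve)$, this condition need only be checked on a fixed compact time interval. Hence $U_\ve$ is open. It contains $K$ and is positively invariant, which gives stability. If $\ve'<\ve$, then for large $T$ the map $S(T):U_\ve\to U_{\ve'}$ is a homotopy inverse of the inclusion. So $K$ has the shape of $U_\ve$, which has the homotopy type of a CW complex. \eop

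A family of curves $u(\cdot)$ on $[0,\infty)$ {\em converges stably} to $K$ if for each $\ve>0$ there are $T,\delta>0$ with the following property: every member satisfies $u(t)\in\B(K,\ve)$ whenever $t\geq T$, and also whenever $u(t')\in\B(K,\delta)$ for some $t'\leq t$.

\begin{lemma}\label{l:2.3} Let $\Xi$ be a locally Lipschitz field on an open set, and let a family of solutions of $u'=\Xi(u)$ converge stably to $K$. Let $\nu$ be a locally Lipschitz function with values in $[0,1]$. Assume that for each $\delta>0$ it has a lower bound $c(\delta)>0$ on the part of these orbits outside $\B(K,\delta)$. Then the solutions of $u'=\nu(u)\Xi(u)$ with the same initial values converge stably to $K$.
\end{lemma}

\pf The new solutions are $u(\sigma(t))$, where $\sigma'=\nu(u(\sigma))$ and $\sigma(0)=0$. By the time $T/c(\delta)$, either the solution has entered $\B(K,\delta)$ or $\sigma\geq T$. \eop

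\subsection{Attractors of differential inclusions}

Attractors of (\ref{e:1.2}) are understood in the strong sense of \cite{Li}, that is, with respect to all solutions. Thus a compact set $\sA$ is an attractor if it attracts a neighborhood $U$ and $\sA=\w(U)$. A compact set $K\subset\sA$ is an {\em attractor in} $\sA$ if $K=\w(U\cap\sA)$ for some neighborhood $U$ of $K$.

\begin{theorem}\label{t:2.4} $($\cite{Li07}, \cite[Theorems 2.8 and 3.2]{Li}$)$ Let $\sA$ be an attractor of $(\ref{e:1.2})$, with attraction basin $\Omega$.
\begin{enumerate}
\item[$(1)$] Every attractor in $\sA$ is an attractor of $(\ref{e:1.2})$.
\item[$(2)$] There is a nonnegative $V\in C^\infty(\Omega)$ with compact sublevel sets such that $V|_\sA=0$ and $\max_{v\in E(x)}\nabla V(x)\cdot v<0$ for all $x\in\Omega\setminus\sA$.
\end{enumerate}
\end{theorem}

\begin{proposition}\label{p:2.5} Every attractor $K$ in an attractor of $(\ref{e:1.2})$ has the shape of a finite complex.
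\end{proposition}

\pf By Theorem \ref{t:2.4}(1), $K$ is an attractor, so it has a function $V$ as in (2). Outside $K$ we have $\nabla V\neq0$, and hence $V>0$. The sets $V_a=\{V\leq a\}$, $a>0$, are therefore compact smooth manifolds with boundary, and their intersection is $K$. For $b<a$ the flow of $-\nabla V$ gives a deformation retraction of $V_a$ onto $V_b$. So $K$ has the shape of $V_1$, which is triangulable. \eop

\begin{definition}\label{d:2.6} Let $A$ be a compact invariant set of a flow $S(t)$. The system $(\ref{e:1.2})$ {\em realizes} $A$ if there is a homeomorphism $\varphi$ of $A$ onto an attractor $\sA$ of $(\ref{e:1.2})$ such that the solutions starting in $\sA$ are precisely the curves $\varphi(S(t)u)$, $u\in A$.
\end{definition}

This asks less than the realization problem does. The attractor $\sA$ need not be global, and solutions outside it need not be unique.

\section{Periodic Compression of Neighborhoods}

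In this section and the next, $Y\subset\R^k$ is a nonempty compact set with the shape of a CW complex. We put $n=2k$ and identify $Y$ with $Y\times\{0\}\subset\R^n$. The aim of this section is the following theorem.

\begin{theorem}\label{t:3.1} There are compact neighborhoods $Q_j$ $(j\geq0)$ of $Y$ in $\R^n$, with $Q_{j+1}\subset\intr Q_j$ and $\bigcap Q_j=Y$, and a smooth field $G(\vt,x)$ on $\R\times(\R^n\setminus Y)$, of period $1$ in $\vt$, with the following properties.
\begin{enumerate}
\item[$(1)$] $G(\vt,\cdot)=0$ when $\vt$ is within $1/12$ of $\frac13\mathbb Z$.
\item[$(2)$] There are compact sets $C_j\subset \intr Q_{j-1}\setminus Q_{j+2}$ $(j\geq1)$ such that, for $i=0,1,2$ and $\vt\in[\frac i3,\frac{i+1}3]$, the field $G(\vt,\cdot)$ is supported in the union of the $C_j$ with $j\equiv i \pmod 3$.
\item[$(3)$] The solution map of $dx/d\vt=G(\vt,x)$ from $\vt=0$ to $\vt=1$ sends $Q_j\setminus Y$ into $Q_{j+1}$ for every $j\geq1$.
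\end{enumerate}
\end{theorem}

We first compress neighborhoods by homotopies and then by isotopies.

\subsection{Compression by homotopies}

\begin{lemma}\label{l:3.2} Every open neighborhood $U$ of $Y$ in $\R^k$ contains a compact neighborhood $U'$ with the following property. For every open neighborhood $U''$ of $Y$ there is a smooth family of maps $\Delta_t:\R^k\to\R^k$, $0\leq t\leq 1$, vanishing for $t=0$ and on a fixed neighborhood of $Y$, such that
$$
\xi+\Delta_t(\xi)\in U,\qquad \xi+\Delta_1(\xi)\in U''\qquad(\xi\in U',\ 0\leq t\leq1).
$$
\end{lemma}

\pf Take a decreasing neighborhood basis $U_j$ of compact polyhedra, and let $P$ be a CW complex with the shape of $Y$. After passing to a subsequence, the isomorphism between $(U_j)$ and $P$ gives maps $g:U_0\to P$ and $f_j:P\to U_j$ such that $gf_j\simeq1_P$ and $f_jg|_{U_{j+1}}$ is homotopic to the inclusion $U_{j+1}\subset U_j$.

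Let $Z_j\supset U_{j+1}$ be the mapping cylinder of $g|_{U_{j+1}}$. The last homotopy defines a map $e_j:Z_j\to U_j$ which is the inclusion on $U_{j+1}$ and equals $f_j$ on $P$.

Fix $j$ with $U_j\subset U$ and put $U'=U_{j+1}$. Given $U''$, choose $l>j$ with $U_l\subset U''$. Consider
$$
Z_l\stackrel{e_l}{\longrightarrow}U_l\subset U_{j+1}\subset Z_j .
$$
This composite is a homotopy equivalence because $gf_l\simeq1_P$, and it is the identity on $U_{l+1}$. The pairs $(Z_l,U_{l+1})$ and $(Z_j,U_{l+1})$ have the homotopy extension property. By \cite[Proposition 0.19]{Hat} the composite is a homotopy equivalence rel $U_{l+1}$. In particular the identity of $Z_j$ is homotopic rel $U_{l+1}$ to a map into $U_l$.

Compose this homotopy with $e_j$ and restrict it to $U'$. We get a homotopy $D_t:U'\to U_j$ which starts at the inclusion, ends in $U_l$, and fixes $U_{l+1}$. A sufficiently close smooth approximation of $D_t(\xi)-\xi$, chosen to vanish for $t=0$ and near $Y$, is the required $\Delta_t$. \eop

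\subsection{Compression by isotopies}

\begin{lemma}\label{l:3.3} Every open neighborhood $O$ of $Y$ in $\R^n$ contains a compact neighborhood $O^\flat$ with the following property. For every neighborhood $O''$ of $Y$ there is a smooth time-dependent field, supported in a compact subset of $O\setminus Y$, whose time-one map sends $O^\flat$ into $O''$.
\end{lemma}

\pf Write points of $\R^n$ as $(\xi,\eta)\in\R^k\times\R^k$, and let $B_r$ be the open ball of radius $r$ about $0$ in $\R^k$. Choose an open neighborhood $U$ of $Y$ in $\R^k$ and $r>0$ with $U\times B_r\subset O$. Take $U'$ from Lemma \ref{l:3.2} and put $O^\flat=U'\times\overline B_{r/2}$.

Given $O''$, choose $U''\times B_{r''}\subset O''$ and take the corresponding $\Delta_t$. Fix $\ve>0$ with $\ve|\Delta_t|<\min(r,r'')$ on $U'$ for all $t$, and define
$$
\Theta_t(\xi,\eta)=\bigl(\xi+\Delta_t(\zeta),\ \eta-\ve\Delta_t(\zeta)\bigr),\qquad \zeta=\xi+\eta/\ve .
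$$
The map $\Theta_t$ preserves $\zeta$, so it is a diffeomorphism. It is the identity for $t=0$ and near $Y$. Moreover
$$
\Theta_t(U'\times\{0\})\subset U\times B_r,\qquad \Theta_1(U'\times\{0\})\subset U''\times B_{r''}.
$$
By compactness the same inclusions hold with $U'\times\overline B_\delta$ in place of $U'\times\{0\}$, for some $0<\delta<r/2$. Multiply the field generating $\Theta_t$ by a cutoff with compact support in $O$ which equals $1$ on the track of $U'\times\overline B_\delta$. The new field has compact support in $O\setminus Y$ and carries $U'\times\overline B_\delta$ into $O''$.

It remains to carry $O^\flat$ into $U'\times\overline B_\delta$ beforehand. This is done by the field $(0,-\chi_1(\xi)\chi_2(|\eta|)\eta)$, where the nonnegative cutoffs $\chi_1,\chi_2$ equal $1$ on $U'$ and $[\delta,r/2]$ and have compact supports in $U$ and $(0,r)$, respectively. Concatenate the two fields and reparametrize time. \eop

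\noindent{\bf Proof of Theorem \ref{t:3.1}.} We choose the sets $Q_j$ and fields $G_j$ inductively, starting from any compact neighborhood $Q_0$. Given $Q_j$, take a compact neighborhood
$$
Q_{j+1}\subset\intr Q_j\cap(\intr Q_j)^\flat\cap\B(Y,1/(j+1))
$$
which, if $j\geq2$, misses the support of $G_{j-1}$. If $j\geq1$, Lemma \ref{l:3.3} then gives a field $G_j$, supported in a compact set $C_j\subset\intr Q_{j-1}\setminus Y$, whose time-one map $g_j$ sends $Q_j$ into $Q_{j+1}$. At the next step $Q_{j+2}$ is chosen to miss $C_j$.

Each $g_j$ maps every $Q_l$ into itself. For $l\leq j-1$ and $l\geq j+2$ this follows from the position of $C_j$. For $l=j,j+1$ it follows from $g_j(Q_j)\subset Q_{j+1}$.

The sets $C_j$ form a locally finite family in $\R^n\setminus Y$, and those with $j$ in one residue class modulo $3$ are disjoint. Let $G$ run all the $G_j$ with $j\equiv i$ simultaneously during the interval $[\frac i3+\frac1{12},\frac{i+1}3-\frac1{12}]$, with a smooth reparametrization of time, and extend it periodically. Then (1) and (2) hold. Each of the three stages maps every $Q_l\setminus Y$ into itself, and the stage $i\equiv j$ maps $Q_j\setminus Y$ into $Q_{j+1}$. This proves (3). \eop

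\section{A Smooth Clock in Hilbert Space}

Define the {\em level} of a point $x\in\R^n$ by
$$
\lambda(x)=\sup\{j:\ x\in Q_j\},
$$
with $\lambda=-1$ outside $Q_0$. Thus $\lambda=\infty$ exactly on $Y$. The main result of this section replaces the periodic system of Theorem \ref{t:3.1} by an autonomous one.

\begin{theorem}\label{t:4.1} There are a regular field $\Phi$ on $\ell^2$, a smooth map $\widehat G:\ell^2\times(\R^n\setminus Y)\to\R^n$ and an integer $J\geq0$ with the following properties.
\begin{enumerate}
\item[$(1)$] If $|\w|\geq2$, then $\Phi(\w)=-\w$ and $\widehat G(\w,x)=0$.
\item[$(2)$] For each $\delta>0$, the map $\widehat G$ and each of its derivatives are bounded on $\ell^2\times(\R^n\setminus\B(Y,\delta))$.
\item[$(3)$] Every solution of
\begin{equation}\label{e:4.1}
\w'=\Phi(\w),\qquad x'=\widehat G(\w,x)
\end{equation}
with $|\w(0)|\leq2$ and $J\leq\lambda(x(0))<\infty$ exists for all $t\geq0$ and satisfies
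\begin{equation}\label{e:4.2}
\lambda(x(t))\geq\lambda(x(0))-J+t/2 .
\end{equation}
\end{enumerate}
\end{theorem}

\subsection{A bounded curve with a uniform tube}

Let $\gamma(s)=\bigl(e^{-s^2/2}s^i/\sqrt{i!}\,\bigr)_{i\geq0}\in\ell^2$ and $\Gamma(s)=\gamma(s)-\gamma(0)$ for $s\in\R$. The curve is smooth, and
$$
\langle\gamma(s),\gamma(s')\rangle=e^{-(s-s')^2/2}.
$$
Differentiating this identity shows that each derivative of $\Gamma$ of positive order has constant norm, with $|\Gamma'|=1$ and $|\Gamma''|=\sqrt3$. We also have $|\Gamma|<\sqrt2$ and
$$
|\Gamma(s)-\Gamma(s')|^2=2-2e^{-(s-s')^2/2},\qquad
\kappa(s):=\langle\Gamma(s),\Gamma'(s)\rangle=se^{-s^2/2}.
$$
Note that $|\kappa|<1$. Let $d(\w)$ be the distance from $\w$ to the curve $\Gamma$, and put
$$
\rho=1/300,\qquad \mathcal T=\{\w:\ d(\w)<10\rho\}.
$$
Then $|\w|<2$ on $\mathcal T$.

\begin{lemma}\label{l:4.2} Each $\w\in\mathcal T$ has a unique nearest point $\Gamma(s(\w))$ on the curve. The function $s$ is smooth, with bounded derivatives of all positive orders. The vectors $p=\w-\Gamma(s)$ and $\tau=\Gamma'(s)$ are orthogonal, and
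\begin{equation}\label{e:4.3}
\nabla s=\tau/\mu,\qquad \mu:=1-\langle p,\Gamma''(s)\rangle\in[1/2,3/2].
\end{equation}
\end{lemma}

\pf By the distance formula, the parameters $s$ with $|\w-\Gamma(s)|<10\rho$ lie in an interval of length at most $1/10$, on which $|\w-\Gamma(s)|<1/5$. On this interval the second derivative of $\frac12|\w-\Gamma(s)|^2$ is $1-\langle\w-\Gamma(s),\Gamma''(s)\rangle\in[1/2,3/2]$. So the minimum is unique. The implicit function theorem, applied to $\langle\w-\Gamma(s),\Gamma'(s)\rangle=0$, gives smoothness and (\ref{e:4.3}). Repeated differentiation of (\ref{e:4.3}) gives the bounds. \eop

\subsection{The clock field}

Take a smooth nondecreasing function $\psi$ on $[0,\infty)$ which vanishes on $[0,\rho/2]$, satisfies $\psi'\geq3$ on $[\rho,6\rho]$, and is constant on $[7\rho,\infty)$. Define
$$
\Psi(\w)=\tfrac12|\w|^2+\psi(d(\w)),\qquad\mbox{so that}\quad \nabla\Psi=\w+\psi'(d)\,p/d .
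$$
Choose cutoffs $\beta_0,\beta_1$ with values in $[0,1]$, smooth functions of $(d,s)$ with bounded derivatives, such that

\vskip4pt
(a) $\beta_0=1$ on $\{d\leq2\rho\}$, and $\beta_0$ is supported in $P_0=\{d\leq3\rho\}$;

\vskip2pt
(b) $\beta_1=1$ on $\{5\rho\leq d\leq8\rho,\ |s|\geq2\}$, and $\beta_1$ is supported in the union of the two sets $P_\pm=\{4\rho\leq d\leq9\rho,\ \pm s\geq1\}$.
\vskip4pt

\noindent Since $d$ is $1$-Lipschitz and $|\nabla s|\leq2$, the sets $P_0,P_+,P_-$ are at distance at least $\rho$ from one another. Put
\begin{equation}\label{e:4.4}
\Phi=-\nabla\Psi+(2\beta_0-\beta_1\sgn s)\,\tau .
\end{equation}
This field is regular and equals $-\w$ outside $\mathcal T$. In particular the ball $\{|\w|\leq2\}$ is positively invariant.

Define the {\em phase} $\vt$ to be $s$ near $P_0$ and $-|s|$ near $P_\pm$. Thus the clock runs forward along the curve itself, and toward $s=0$ in the shell around it. Let
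$$
\mathcal G=\{\beta_0=1\}\cup\{\beta_1=1\}.
$$
On $\mathcal T$ we have $\langle\nabla\Psi,\tau\rangle=\kappa(s)$. Along solutions of $\w'=\Phi(\w)$, formula (\ref{e:4.3}) therefore gives
$$
s'=\bigl(2\beta_0-\beta_1\sgn s-\kappa(s)\bigr)/\mu .
$$
As $|\kappa|<1$ and $\kappa(s)$ has the sign of $s$, it follows that
\begin{equation}\label{e:4.5}
\vt'\geq1/2\qquad\mbox{on }\mathcal G .
\end{equation}

Fix $h\in(0,1]$ so that $h|\Phi|<\rho$ on $\{|\w|\leq2\}$. For a given solution, call an interval $[ih,(i+1)h]$, $i=0,1,\ldots$, {\em good} if $\w(t)\in\mathcal G$ throughout it, and {\em bad} otherwise.

\begin{lemma}\label{l:4.3} There is an integer $M$ such that every solution of $\w'=\Phi(\w)$ with $|\w(0)|\leq2$ has at most $M$ bad intervals.
\end{lemma}

\pf Let $K_0=\{d\leq\rho\}$ and $K_1=\{6\rho\leq d\leq7\rho,\ |s|\geq3\}$. The set $\mathcal G$ contains the $\rho$-neighborhood of $K_0\cup K_1$. Hence $\w(t)\notin K_0\cup K_1$ throughout any bad interval. It suffices to bound the total time spent outside $K_0\cup K_1$.

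On $\{\rho\leq d\leq6\rho\}$, since $\tau\perp p$, we have
$$
d'=-\langle\w,p/d\rangle-\psi'(d)\leq2-3=-1 .
$$
So once a solution reaches $\{d\leq6\rho\}$, it enters $K_0$ within time $5\rho$ and stays there.

Before that moment we have $\beta_0=0$, and therefore
$$
\Psi'=-|\nabla\Psi|^2-\beta_1|\kappa(s)|\leq-|\nabla\Psi|^2 .
$$
We claim that $|\nabla\Psi|\geq\rho e^{-5}$ on $\{d\geq6\rho\}\setminus K_1$. There are three cases.

(1) $d\geq7\rho$. Then $\nabla\Psi=\w$, and $|\w|\geq d$ because $\Gamma(0)=0$.

(2) $6\rho\leq d\leq7\rho$ and $|s|\leq\rho$. Then $|\Gamma(s)|\leq\rho$, so
$\langle\nabla\Psi,p/d\rangle\geq d-|\Gamma(s)|\geq5\rho$.

(3) $6\rho\leq d\leq7\rho$ and $\rho\leq|s|\leq3$. Then
$|\langle\nabla\Psi,\tau\rangle|=|\kappa(s)|\geq\rho e^{-9/2}$.

This proves the claim. Since $0\leq\Psi\leq2+\sup\psi$ on the ball, the total time outside $K_0\cup K_1$ is at most $5\rho+(2+\sup\psi)e^{10}\rho^{-2}$. \eop

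\subsection{Proof of Theorem \ref{t:4.1}}

Define
$$
\widehat G(\w,x)=(\beta_0+\beta_1)(\w)\,\langle\nabla\vt(\w),\Phi(\w)\rangle\,G(\vt(\w),x),
$$
extended by zero outside $P_0\cup P_+\cup P_-$. Property (1) is clear. Property (2) holds because $\vt$ has bounded derivatives, $G$ is periodic in $\vt$, and only finitely many $C_j$ meet the complement of $\B(Y,\delta)$.

To prove (3), we say that $x(\cdot)$ is {\em driven by one class} on a time interval if, throughout that interval, the field acting on $x$ is supported in the union of the $C_j$ from a single residue class modulo $3$. These sets are disjoint, so $x(t)$ is then constant or stays in one $C_j$. Since $j-1\leq\lambda\leq j+1$ on $C_j$, the level drops by at most $2$.

On any time interval of length $h$, the point $\w$ moves by less than $\rho$. It therefore meets at most one of $P_0,P_+,P_-$, and the values of $\vt$ at the times when it does so differ by less than $2\rho<1/6$. By Theorem \ref{t:3.1}(1) and (2), $x(\cdot)$ is driven by one class on this interval. It follows that $x(t)$ exists in $\R^n\setminus Y$ for all $t\geq0$, and that the level drops by at most $2$ on each bad interval.

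Now consider a time interval of length $L$ on which $\w(t)\in\mathcal G$. There
$$
x'=\vt'\,G(\vt,x),
$$
so $x$ follows the periodic equation of Theorem \ref{t:3.1} with time variable $\vt$. By (\ref{e:4.5}) the range of $\vt$ consists of at least $L/2-2$ whole periods $[i,i+1]$ and at most two partial ones. Each partial period consists of at most three stages and lowers the level by at most $6$. If the initial level is at least $7$, each whole period raises it by at least $1$, by Theorem \ref{t:3.1}(3). The net gain is then at least $L/2-14$.

By Lemma \ref{l:4.3}, the interval $[0,t]$ splits into at most $M$ bad intervals or parts of them, and at most $M+1$ intervals on which $\w\in\mathcal G$. The latter have total length at least $t-M$. Adding the estimates, we obtain
$$
\lambda(x(t))\geq\lambda(x(0))+\frac{t-M}2-2M-14(M+1)\geq\lambda(x(0))+\frac t2-17M-14,
$$
provided that each piece starts at level at least $7$. Take $J=17M+21$. The proviso then holds by induction over the pieces, and (\ref{e:4.2}) follows. \eop

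\section{Realization and Nonrealization of Attractors}

We can now prove the two main results.

\begin{theorem}\label{t:5.1} $(${\bf Attractors in Hilbert space}$)$ For a nonempty finite-dimensional compact metric space $Y$, the following are equivalent.
\begin{enumerate}
\item[$(1)$] $Y$ has the shape of a CW complex.
\item[$(2)$] $Y$ is homeomorphic to an attractor of a continuous semiflow on a Banach space.
\item[$(3)$] $Y$ is homeomorphic to an attractor of a regular field on $H$ with bounded support. The attractor consists of equilibria and lies in a finite-dimensional subspace.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{t:5.2} $(${\bf A global attractor with no finite-dimensional model}$)$ There is a regular field $F$ on $H$ for which $(\ref{e:1.1})$ has a global attractor $A$, contained in a finite-dimensional subspace, with the following properties.
\begin{enumerate}
\item[$(1)$] No system $(\ref{e:1.2})$, in any dimension $m$, realizes $A$.
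\item[$(2)$] No homeomorphism of $A$ onto an attractor of a continuous flow on a finite-dimensional topological manifold takes oriented orbits to oriented orbits.
\end{enumerate}
\end{theorem}

\subsection{Shrinking the clock: proof of Theorem \ref{t:5.1}}

Clearly (3) implies (2), and (2) implies (1) by Proposition \ref{p:2.2}. Assume (1), embed $Y$ in some $\R^k$, and use the notation of Sections 3 and 4. We work in $H_0=\R^n\times\ell^2$, with points $v=(x,w)$, and identify $Y$ with $Y\times\{0\}$.

Choose a smooth function $a:\R^n\to[0,1]$ which vanishes exactly on $Y$ and equals $1$ outside a compact set. Put $q(x,w)=a(x)+|w|^2$. For $x\notin Y$, the substitution $w=a(x)\w$ turns (\ref{e:4.1}) into
\begin{equation}\label{e:5.1}
x'=\widehat G(w/a,x),\qquad w'=a\,\Phi(w/a)+\frac{\langle\nabla a,\widehat G(w/a,x)\rangle}{a}\,w .
\end{equation}
Where $|w|>2a(x)$, this reads $x'=0$, $w'=-w$. So (\ref{e:5.1}) extends to a smooth field $X_0$ on $H_0\setminus Y$. At a point with $q\geq\delta$, either $|w|>2a(x)$ or $a(x)$ exceeds a positive constant depending only on $\delta$. By Theorem \ref{t:4.1}(2), $X_0$ and each of its derivatives are therefore bounded on bounded subsets of $\{q\geq\delta\}$.

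Consider the solutions of $v'=X_0(v)$ that start in $N\setminus Y$, where
$$
N=Q_J\times\{|w|\leq1\}.
$$
Let $t_0\leq\infty$ be the first time at which $|w|\leq2a(x)$. Before $t_0$ the point $x$ is fixed and $w$ decays exponentially. After $t_0$, Theorem \ref{t:4.1} applies. Hence
\begin{equation}\label{e:5.2}
\begin{array}{l}
\lambda(x(t))\geq\lambda(x(0))-J+\frac12\max\{t-t_0,0\},\\[1ex]
|w(t)|\leq\max\{e^{-t}|w(0)|,\ 2a(x(t))\}.
\end{array}
\end{equation}
In particular these solutions stay in $N_1=Q_0\times\{|w|\leq2\}$.

We claim that they converge stably to $Y$. Fix $j\geq 0$. If $\lambda(x(0))\geq j+J$, then $x(t)\in Q_j$ for all $t\geq0$. Otherwise $a(x(0))$ is bounded below by a positive constant depending only on $j$. Then $t_0$ is bounded in terms of $j$, and $x(t)\in Q_j$ for $t\geq t_0+2j$. Since $\max_{Q_j}a\to0$ as $j\to\infty$, the claim follows from (\ref{e:5.2}).

It remains to make the field smooth across $Y$. We use a rapidly convergent series, as in the proof of \cite[Theorem 3.1]{Li}. Let $\chi_0$ be a smooth function of $|v|^2$ with values in $[0,1]$ and bounded support, equal to $1$ on $N_1$. For $i\geq1$ let $\theta_i:[0,\infty)\to[0,1]$ be smooth and nondecreasing, with zero set $[0,1/i]$. The field $X_i=\chi_0\theta_i(q)X_0$, extended by zero to $Y$, is bounded and regular. Choose $0<c_i\leq2^{-i}$ with $c_i\|X_i\|_{C^i}\leq2^{-i}$. Then
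$$
X=\sum_{i\geq1}c_iX_i
$$
is regular, has bounded support, and vanishes on $Y$. Outside $Y$ it equals $\nu X_0$, where $\nu=\chi_0\sum c_i\theta_i(q)$. This function is bounded away from zero on $N_1\setminus\B(Y,\delta)$ for each $\delta>0$. By Lemma \ref{l:2.3}, $Y$ attracts $N$ under the flow of $X$. As $H_0$ is isometric to $H$, this proves (3). \eop

\subsection{From a local attractor to a global one}

\begin{proposition}\label{p:5.3} Let $Y\subset H_0$ and $X$ be as above. There is a regular field $F$ on $\R\times H_0$ whose global attractor is the cone
$$
A=\{(r,ry):\ 0\leq r\leq1,\ y\in Y\}.
$$
On $A$, the vertex and the points of $Y_1=\{1\}\times Y$ are equilibria. Every other orbit in $A$ runs along a segment of the cone from the vertex to a point of $Y_1$.
\end{proposition}

\pf Let $\chi:H_0\to[0,1]$ be a smooth function of $q$ which equals $1$ on $Y$ and is supported in $N$. Fix $R\geq1$ such that $X$ and $\chi$ are supported in $\{|v|<R\}$. Take a smooth function $\alpha:[0,\infty)\to[0,2]$ with $\alpha>1$ on $[0,1)$, $\alpha<1$ on $(1,\infty)$ and $\alpha=0$ on $[2,\infty)$.

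For $u=(r,z)\in\R\times H_0$, put $\Xi(u)=-u$ if $r\leq0$, and
$$
\Xi(u)=\bigl(\chi(z/r)\alpha(r)-1\bigr)u+\bigl(0,\,rX(z/r)\bigr)\qquad\mbox{if }r>0 .
$$
This field equals $-u$ outside the cone $\{|z|\leq Rr\}$. It is smooth for $u\neq0$, and its derivative of order $i\geq1$ is $O(|u|^{1-i})$ as $u\to0$ and bounded for $|u|\geq1$. In particular $\Xi$ is globally Lipschitz. In the invariant half-space $r>0$, with $v=z/r$, the equation $u'=\Xi(u)$ becomes
\begin{equation}\label{e:5.3}
r'=r\bigl(\chi(v)\alpha(r)-1\bigr),\qquad v'=X(v).
\end{equation}
So $A$ is invariant and carries the dynamics described.

We show that $A$ attracts each bounded set. If $r(0)\leq0$, then $u(t)=e^{-t}u(0)$, so assume $r(0)>0$. Since $|v(t)|\leq\max\{R,|v(0)|\}$, we have
\begin{equation}\label{e:5.4}
|u(t)|\leq(1+R)\,|u(0)|\,r(t)/r(0).
\end{equation}
Fix $\ve>0$. From $r'\leq r(\alpha(r)-1)$ we get $r(t)\leq1+\ve$ for large $t$, uniformly on the bounded set. Choose $T$ so that the flow of $X$ maps $N$ into $\B(Y,\ve)$ at all times $t\geq T$. Let $t_1\leq\infty$ be the infimum of the times $t\geq0$ at which $\chi(v(t))>0$. For large $t$ there are two cases.

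(1) $t\geq t_1+T$. Then $v(t)\in\B(Y,\ve)$ and $r(t)\leq1+\ve$. So $u(t)$ is within $\ve(2+R+\ve)$ of $A$.

(2) $t<t_1+T$. We have $r'=-r$ before $t_1$ and $r'\leq r$ afterwards, so $r(t)\leq r(0)e^{2T-t}$. By (\ref{e:5.4}), $u(t)$ is uniformly close to $0\in A$.

Thus $A$ is the global attractor of $\Xi$. By Proposition \ref{p:2.2}, the solutions starting in a bounded set converge stably to $A$.

Finally put $F(u)=e^{-1/|u|^2}\,\Xi(u)$ and $F(0)=0$. The estimates on the derivatives of $\Xi$ show that $F$ is regular. It has the same oriented orbits as $\Xi$, and its global attractor is $A$ by Lemma \ref{l:2.3}. \eop

\subsection{The obstruction: proof of Theorem \ref{t:5.2}}

Take $Y$ from Proposition \ref{p:2.1}, and let $F$ and $A$ be given by Proposition \ref{p:5.3}. Identify $\R\times H_0$ with $H$. The set $A$ lies in the finite-dimensional subspace $\R\times\R^n$. Its subset $Y_1$ is invariant and attracts $A\cap\{r\geq1/2\}$. It is homeomorphic to $Y$, so it does not have the shape of a finite complex.

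(1) Suppose that (\ref{e:1.2}) realizes $A$ through $\varphi:A\to\sA$. Then $\varphi(Y_1)$ is an attractor in $\sA$. By Proposition \ref{p:2.5} it has the shape of a finite complex, which is a contradiction.

(2) Suppose that $\varphi$ is such a homeomorphism onto an attractor $\sA$ of a flow on a manifold. We use the following standard criterion \cite{BhS,Con}. A compact invariant set of a flow on a locally compact metric space is an attractor if and only if it has a compact neighborhood in which every backward half-orbit lies in the set.

Choose such a neighborhood for $\sA$, and within it a compact neighborhood $W$ of $\varphi(Y_1)$ with $W\cap\sA\subset\varphi(A\cap\{r\geq1/2\})$. A backward half-orbit in $W$ lies in $\sA$. It is therefore the image of a backward half-orbit in $A\cap\{r\geq1/2\}$, and so it lies in $\varphi(Y_1)$. Hence $\varphi(Y_1)$ is an attractor of the flow. By \cite{GS}, every attractor of a flow on a finite-dimensional topological manifold has the shape of a finite polyhedron. This is again a contradiction. \eop

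\begin{remark} In Theorem \ref{t:5.2} the set $A-A$ lies in a finite-dimensional subspace, so its Assouad dimension is finite, and $F$ is Lipschitz. Hence \cite[Theorem 1.2]{PRS} applies. For every $\ve>0$ it gives an ODE with unique solutions which reproduces the flow on a linear copy of $A$ and has its global attractor within $\ve$ of that copy. Theorem \ref{t:5.2} shows that $\ve=0$ is impossible, even with a nonlinear embedding, a larger dimension and nonunique solutions.
\end{remark}

\noindent{\em Example} 5.5. The same attractor occurs for a parabolic equation with a nonlocal nonlinearity. Let $\Pi$ be the orthogonal projection in $L^2(\R)$ onto the functions whose Fourier transform is supported in $[-1,1]$. Identify $H$ with the range of $\Pi$, and consider
\begin{equation}\label{e:5.5}
u_t=u_{xx}-u+f(u),\qquad f(u)=(1-\partial_x^2)\Pi u+F(\Pi u).
\end{equation}
The map $f:L^2(\R)\to L^2(\R)$ is regular, because $\partial_x^2\Pi$ is bounded. The component $\Pi u$ solves (\ref{e:1.1}), while $\|(1-\Pi)u(t)\|\leq e^{-2t}\|u(0)\|$. So the global attractor of (\ref{e:5.5}) is the set $A$ of Theorem \ref{t:5.2}, with the same flow. It is finite-dimensional, but no finite-dimensional system (\ref{e:1.2}) realizes it.

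\begin{thebibliography}{99}

\bibitem{BS} Y. Benyamini and Y. Sternfeld, Spheres in infinite-dimensional normed spaces are Lipschitz contractible, {\em Proc. Amer. Math. Soc.} 88 (1983), 439--445.

\bibitem{BhS} N. P. Bhatia and G. P. Szeg\H{o}, {\em Stability Theory of Dynamical Systems}, Springer, 1970.

\bibitem{CLS} F. H. Clarke, Yu. S. Ledyaev and R. J. Stern, Asymptotic stability and smooth Lyapunov functions, {\em J. Differential Equations} 149 (1998), 69--114.

\bibitem{Con} C. Conley, {\em Isolated Invariant Sets and the Morse Index}, CBMS Regional Conference Series 38, Amer. Math. Soc., 1978.

\bibitem{EFNT} A. Eden, C. Foias, B. Nicolaenko and R. Temam, {\em Exponential Attractors for Dissipative Evolution Equations}, Masson and Wiley, 1994.

\bibitem{EKZ} A. Eden, V. Kalantarov and S. Zelik, Counterexamples to regularity of Ma\~n\'e projections in the theory of attractors, {\em Russian Math. Surveys} 68 (2013), 199--226.

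\bibitem{EG} D. A. Edwards and R. Geoghegan, Shapes of complexes, ends of manifolds, homotopy limits and the Wall obstruction, {\em Ann. of Math.} 101 (1975), 521--535.

\bibitem{FST} C. Foias, G. R. Sell and R. Temam, Inertial manifolds for nonlinear evolutionary equations, {\em J. Differential Equations} 73 (1988), 309--353.

\bibitem{GS} B. G\"unther and J. Segal, Every attractor of a flow on a manifold has the shape of a finite polyhedron, {\em Proc. Amer. Math. Soc.} 119 (1993), 321--329.

\bibitem{Hat} A. Hatcher, {\em Algebraic Topology}, Cambridge University Press, 2002.

\bibitem{KR} L. Kapitanski and I. Rodnianski, Shape and Morse theory of attractors, {\em Comm. Pure Appl. Math.} 53 (2000), 218--242.

\bibitem{Klee} V. L. Klee, Some topological properties of convex sets, {\em Trans. Amer. Math. Soc.} 78 (1955), 30--45.

\bibitem{Li07} D. Li, Morse decompositions for general dynamical systems and differential inclusions with applications to control systems, {\em SIAM J. Control Optim.} 46 (2007), 35--60.

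\bibitem{Li} D. Li, Smooth Morse-Lyapunov functions and Morse theory of strong attractors for nonsmooth dynamical systems, arXiv preprint, 2010, version of May 18, 2010.

\bibitem{MS} S. Marde\v{s}i\'c and J. Segal, {\em Shape Theory}, North-Holland, 1982.

\bibitem{Mather} M. Mather, Counting homotopy types of manifolds, {\em Topology} 4 (1965), 93--94.

\bibitem{PRS} E. Pinto de Moura, J. C. Robinson and J. J. S\'anchez-Gabites, Embedding of global attractors and their dynamics, {\em Proc. Amer. Math. Soc.} 139 (2011), 3497--3512; arXiv:1008.2329.

\bibitem{Rob} J. C. Robinson, Global attractors: topology and finite-dimensional dynamics, {\em J. Dynam. Differential Equations} 11 (1999), 557--581.

\bibitem{RS} J. C. Robinson and J. J. S\'anchez-Gabites, On finite-dimensional attractors of homeomorphisms, arXiv:1306.5959.

\bibitem{SG} J. J. S\'anchez-Gabites, Arcs, balls and spheres that cannot be attractors in $\R^3$, arXiv:1406.5482.

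\bibitem{SGH} L. Siebenmann, L. Guillou and H. H\"ahl, Les voisinages ouverts r\'eguliers: crit\`eres homotopiques d'existence, {\em Ann. Sci. \'Ecole Norm. Sup.} 7 (1974), 431--461.

\bibitem{TP} A. R. Teel and L. Praly, A smooth Lyapunov function from a class-$\mathcal{KL}$ estimate involving two positive semidefinite functions, {\em ESAIM Control Optim. Calc. Var.} 5 (2000), 313--367.

\bibitem{Wall} C. T. C. Wall, Finiteness conditions for CW-complexes, {\em Ann. of Math.} 81 (1965), 56--69.

\end{thebibliography}

\end{document}
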